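\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\def\A{{\mathcal{A}}}
\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title[A polynomial proof of the characterization of R$^*$-algebras]{On the characterization of regular $^*$-algebras of operators: A proof by polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Sz\H{u}cs--Tak\'acs and Mori, a $^*$-subalgebra of $B(H)$ is von Neumann regular exactly when it is algebraic, and exactly when its elements, or just the self-adjoint ones, all have closed range or all have finite spectrum.
We give a short self-contained proof.
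The main step, from self-adjoint elements to arbitrary ones, needs only the pigeonhole principle and the fact that a nonzero polynomial has finitely many zeros.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}\label{intro}
We fix a nonzero complex Hilbert space $H$ and write $B(H)$ for the algebra of its bounded operators.
The algebras treated in this note go back to the fifteenth problem on Kadison's list of 1967 (see \cite{Ge}), which can be phrased as follows.
\begin{problem}[Kadison]\label{kadison}
Can an infinite-dimensional, finitely generated $^*$-subalgebra of $B(H)$ have the property that all of its self-adjoint elements have finite spectrum?
\end{problem}
Sz\H{u}cs and Tak\'acs \cite{ST1} found several reformulations of this spectral property.
Mori \cite[Theorem 2.1]{M} placed it in a list of six equivalent conditions headed by von Neumann regularity, gave an independent proof, and founded the theory of \emph{R$^*$-algebras} on the result.
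In a recent preprint, Yang, Hou and Fang \cite{YHF} construct an algebra of the kind sought in Problem \ref{kadison}; they quote the six-fold equivalence from \cite{M}.

Our aim is a simpler proof of this equivalence, which is Theorem \ref{equi} below.
The difficulty lies in showing that an arbitrary element $x=a+ib$ is algebraic once the self-adjoint elements have finite spectrum, since $a$ and $b$ need not commute.
For this, Mori applies the Baire category theorem and the identity theorem to operator-valued exponential functions, in two successive rounds.
The same implication is also a special case of a theorem of Montgomery \cite{Mon}: an algebra with involution over an uncountable field is algebraic if its symmetric elements are.

We obtain it from a few lines of linear algebra (Lemma \ref{pencil}).
Infinitely many of the operators $a+tb$, $t\in\R$, satisfy equations of one and the same degree $n$, so all their powers are linear combinations of words of length less than $n$ in $a$ and $b$.
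Each power depends polynomially on $t$, so this remains true at $t=i$.

The ingredients have precedents.
Passing from a real parameter to the value $i$ is the strategy of \cite{M}.
Bounding degrees by means of an uncountable field goes back to Amitsur \cite{A}.
Closest to our lemma is an interpolation argument of Regev \cite[Lemmas 3.2 and 3.5]{R}, which confines all powers to the span of short words, for a subspace already known to be algebraic of bounded degree.
What we add is the observation that this argument needs the degree bound only at infinitely many real parameters, where it comes for free, and that it then \emph{proves} algebraicity at $t=i$.
This removes all analysis from the main step.

Section \ref{proof} contains the whole proof.
Section \ref{comparison} compares it with earlier arguments, and Section \ref{question} records a question that it suggests.

As background we assume the bounded inverse theorem and the first facts of spectral theory: spectra are compact and obey the spectral mapping theorem for polynomials, and a self-adjoint operator has real spectrum and norm equal to its spectral radius.
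No result from the bibliography enters the proof.

\section{Characterization of regular $^*$-subalgebras}\label{proof}
Subalgebras of $B(H)$ are not assumed to be closed or to have a unit.
We write $1$ for the identity operator, and $\ran x$ and $\sigma(x)$ for the range of $x$ and its spectrum in $B(H)$.
For an element $x$ of a complex algebra, put $\A(x):=\operatorname{span}\{x,x^2,x^3,\ldots\}$.
We say that $x$ is \emph{algebraic} if $\dim\A(x)<\infty$, or equivalently, if $x$ is a root of a monic polynomial.

Let $a\in B(H)$ be self-adjoint and let $P$ be a real polynomial.
Then $P(a)$ is self-adjoint with spectrum $P(\sigma(a))$, and therefore
\begin{equation}\label{vanish}
P(a)=0\quad\text{if $P$ vanishes on $\sigma(a)$.}
\end{equation}

We number the conditions as in \cite[Theorem 2.1]{M}.

\begin{theorem}[Sz\H{u}cs--Tak\'acs, Mori]\label{equi}
For a $^*$-subalgebra $A\subset B(H)$, any one of the conditions below implies all the others.
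\begin{enumerate}
\item $A$ is von Neumann regular: $x\in xAx$ for all $x\in A$.
\item All $x\in A$ are algebraic.
\item $\ran x$ is closed for all $x\in A$.
\item $\sigma(x)$ is finite for all $x\in A$.
\item $\ran a$ is closed for all $a=a^*\in A$.
\item $\sigma(a)$ is finite for all $a=a^*\in A$.
\end{enumerate}
\end{theorem}

We isolate the main step, which involves neither a norm nor an involution.

\begin{lemma}\label{pencil}
Let $a,b$ be elements of a unital complex algebra $B$.
If $a+tb$ is algebraic for every $t\in\R$, then $a+ib$ is algebraic.
\end{lemma}
\begin{proof}
Since $\R$ is uncountable, there are an integer $n\geq 1$ and an infinite set $T\subset\R$ such that each $a+tb$ with $t\in T$ is a root of some monic polynomial of degree $n$.
Let $W$ be the finite-dimensional space spanned by the words of length less than $n$ in $a$ and $b$, including the empty word $1$.
For $t\in T$, division with remainder gives
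\[
(a+tb)^k\in\operatorname{span}\{1,\,a+tb,\,\ldots,\,(a+tb)^{n-1}\}\subset W\qquad\text{for all }k\geq 1.
\]
For fixed $k$, the map $\C\ni z\mapsto (a+zb)^k+W$ is a polynomial with coefficients in the vector space $B/W$.
It vanishes on the infinite set $T$, hence everywhere (take coordinates in the span of its coefficients).
Setting $z=i$, we get $\A(a+ib)\subset W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equi}]
We follow the cycle $(1)\Rightarrow(3)\Rightarrow(5)\Rightarrow(6)\Rightarrow(2)\Rightarrow(4)\Rightarrow(1)$.

\smallskip\noindent
$(1)\Rightarrow(3)$
If $xyx=x$, then $\ran x=\ker(1-xy)$, which is closed.

\smallskip\noindent
$(3)\Rightarrow(5)$
This is a special case.

\smallskip\noindent
$(5)\Rightarrow(6)$
Let $a=a^*\in A$ and $s\in\sigma(a)$.
The self-adjoint operator $c:=a^2-sa\in A$ has closed range, so $H=\ker c\oplus\ran c$.
On the first summand $c$ is zero, and on the second it is bijective, hence invertible.
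Thus $\sigma(c)$ contains no sufficiently small nonzero number.
Now $\lambda(\lambda-s)\in\sigma(c)$ for all $\lambda\in\sigma(a)$, so any $\lambda\in\sigma(a)$ close enough to $s$ lies in $\{0,s\}$.
The compact set $\sigma(a)$ is therefore discrete, and so finite.

\smallskip\noindent
$(6)\Rightarrow(2)$
Write $x\in A$ as $a+ib$ with $a,b\in A$ self-adjoint.
For real $t$, the operator $a+tb\in A$ is self-adjoint with finite spectrum, so it is algebraic by \eqref{vanish}.
Apply Lemma \ref{pencil} in $B(H)$.

\smallskip\noindent
$(2)\Rightarrow(4)$
If $P(x)=0$ for a monic polynomial $P$, then $\sigma(x)$ consists of zeros of $P$.

\smallskip\noindent
$(4)\Rightarrow(1)$
Given $x\in A$, define real polynomials $P$ and $Q$ by
\[
P(z)=\prod_{\lambda\in\sigma(x^*x)\setminus\{0\}}(1-z/\lambda)=1-Q(z)z.
\]
The operator $y:=Q(x^*x)x^*$ lies in $A$, whether or not $1\in A$.
Put $d:=x-xyx=xP(x^*x)$.
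Then $d^*d=x^*x\,P(x^*x)^2=0$ by \eqref{vanish}, so $d=0$ and $xyx=x$.
\end{proof}

\begin{remark}\label{bound}
Uncountability serves only to produce $n$ and $T$.
The rest of the argument is a quantitative statement about any two self-adjoint operators $a,b$: if $\sigma(a+tb)$ has at most $n$ points for infinitely many real $t$, then $\dim\A(a+zb)\leq\dim W\leq 2^n-1$ for every $z\in\C$.
\end{remark}

\section{Comparison with earlier arguments}\label{comparison}
In \cite{M}, the proof of $(6)\Rightarrow(2)$ starts from a countable Hamel basis of the algebra $A_0$ generated by $1,a,b$.
For fixed $s\in\R$, the Baire category theorem places $\exp(sa+tb)$ in a finite-dimensional subspace of $A_0$ for all $t$ in an interval.
A bounded projection onto that subspace and the identity theorem then give $\exp(sx)\in A_0$.
The subspace may depend on $s$, so the procedure is run again for $z\mapsto\exp(zx)$, after which the powers of $x$ are recovered from the exponential.
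In Lemma \ref{pencil}, an equation of degree $n$ controls all powers of $a+tb$ at once.
This is why $W$ can be written down explicitly, why it does not depend on $k$, and why one round suffices.
Exponentials, category, bounded projections and holomorphic maps all disappear from this step.

The other implications are routine, and we claim no novelty for them.
The operator $a^2-sa$ in $(5)\Rightarrow(6)$ is taken from \cite{M}.
The element $y$ in $(4)\Rightarrow(1)$ is the usual generalized inverse, which appears in terms of spectral projections in the proof of \cite[Theorem 2.3]{ST2}.
Expressing it as a polynomial, and using the standard identity $\ran x=\ker(1-xy)$, spares us the polar decomposition and the lemma on Moore--Penrose inverses in \cite{M}.

The results of Sz\H{u}cs--Tak\'acs \cite{ST1} and Montgomery \cite{Mon} belong to more general settings, namely hermitian $^*$-algebras and algebras with involution over any uncountable field.
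We know their statements from the published abstracts and from \cite{M,ST2}, but have not seen their proofs, so the step-by-step comparison above is limited to \cite{M}.
Applied in a unitization, Lemma \ref{pencil} proves Montgomery's theorem for every complex algebra with a conjugate-linear involution, hermitian or not.

Two further results are related.
Aupetit's scarcity theorem \cite{Au} propagates finiteness of the spectrum along analytic families by potential theory; finite spectrum alone, however, does not make an operator algebraic.
In \cite[Theorem 3.7]{YHF}, Gram determinants and Baire category give uniform degree bounds in certain R$^*$-algebras, with condition (2) as an input.

\section{A question}\label{question}
By Remark \ref{bound}, countably infinitely many real parameters are enough if the sizes of the spectra have a common bound.
We do not know whether such a bound is needed.

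\begin{question}
Suppose that $a,b\in B(H)$ are self-adjoint and that $\sigma(a+tb)$ is finite for every rational $t$.
Must $a+ib$ be algebraic?
\end{question}

\end{document}
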